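\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[1]{\textsf{#1}}
\begin{document}

\title{Upward Planar Morphs with Optimally Many Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that any two topologically equivalent upward planar straight-line drawings of an $n$-vertex directed graph are joined by an upward planar morph with $O(n)$ linear steps. This is optimal, and it improves the previous bound of $O(n^2)$. More precisely, $O(k+\log^2 n)$ steps suffice if the graph has $k$ sources and sinks. For planar $st$-graphs this lowers the bound from $O(n)$ to $O(\log^2 n)$. We also show that some series-parallel digraphs and some maximal planar $st$-graphs need $\Omega(\log\log n)$ steps. This answers in the negative two questions of Da Lozzo, Di Battista, Frati, Patrignani, and Roselli.
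\end{abstract}

\section{Introduction}

A \emph{morph} turns one straight-line drawing of a graph into another by moving the vertices continuously. One wants it to preserve the properties that the two drawings share, and to be short. Length is measured in \emph{steps}, during each of which every vertex travels along a segment at constant speed.

For planarity, the optimal length is known. Cairns~\cite{cairns} and Thomassen~\cite{thomassen} proved that equivalent planar drawings can be morphed without crossings. Alamdari et al.~\cite{alamdari} showed that $\Theta(n)$ steps are sufficient and sometimes necessary; see~\cite{el} for a simpler algorithm. Linear bounds also hold for morphs that preserve or increase convexity~\cite{convex,kleist}.

A drawing of a directed graph is \emph{upward planar} if it has no crossings and all its edges point upward. Da Lozzo, Di Battista, Frati, Patrignani, and Roselli~\cite{upm} initiated the study of morphs that preserve this property. They proved that $O(n^2)$ steps always suffice and that a path may need $\Omega(n)$. They gave bounds of $O(n)$ for plane $st$-graphs and for graphs without transitive edges, and of $O(1)$ for plane $st$-graphs without transitive edges. Upward morphs of rooted trees on small grids were studied later~\cite{trees}, but to our knowledge these bounds have not been improved. It is asked in~\cite{upm} whether $O(1)$ steps suffice for maximal plane $st$-graphs, which would imply a linear bound in general. The same question is asked for series-parallel digraphs.

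We show that the linear bound is true, although both questions have a negative answer. For two equivalent upward planar drawings of an $n$-vertex graph $G$, our results are the following.
\begin{enumerate}[\bf i.]
\item $O(k+\log^2 n)$ steps suffice, where $k$ is the number of sources and sinks of $G$. In particular $O(n)$ steps suffice, which is optimal. The graph need not be connected.
\item $O(\log^2 n)$ steps suffice if $G$ is a plane $st$-graph.
\item $\Omega(\log\log n)$ steps may be necessary, even if $G$ is a series-parallel digraph or a maximal plane $st$-graph.
\end{enumerate}
Unlike those of~\cite{upm}, our steps may move different vertices in different directions. Result~\textbf{iii} holds for such general steps.

Like~\cite{alamdari,cairns,upm}, we contract vertices of low degree. Like~\cite{alamdari,upm}, we prepare a contraction by moving vertices horizontally to a convex drawing. However, we remove a constant fraction of the vertices with $O(1)$ steps, in the spirit of Kirkpatrick's hierarchy~\cite{kirk} and of rake and compress~\cite{mr}. The main obstacle is a long sequence of nested triangles. It can force linearly many steps in a planar morph, but we show that in an upward morph it can be shortened in many places at once. For Result~\textbf{i} we remove the large angles of the faces one by one, as in~\cite{bert,upm}. We schedule the removals by divide and conquer, shrinking the graph to the size of the current batch. This idea comes from offline dynamic graph algorithms~\cite{epp}.

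Section~\ref{se:prelim} fixes the terminology and collects known tools. Sections~\ref{se:slow}, \ref{se:st}, and~\ref{se:general} prove Results~\textbf{iii}, \textbf{ii}, and~\textbf{i}, respectively. Section~\ref{se:concl} lists what remains open.

\section{Preliminaries}\label{se:prelim}

For standard facts on upward planarity we refer to~\cite{dett}. All graphs are simple.

\paragraph{Drawings and morphs.}
A \emph{drawing} is an upward planar straight-line drawing. In a \emph{curved drawing} the edges may be polygonal curves with strictly increasing $y$-coordinate. The \emph{height} of a vertex is its $y$-coordinate, and the \emph{slope} of an edge is $\Delta x/\Delta y$. Two drawings are \emph{equivalent} if they agree on the left-to-right order of the predecessors and of the successors of each vertex, and on the face of each component in which each other component lies. An \emph{upward plane graph} comes with an equivalence class, to which all its drawings belong. A \emph{step} is a linear interpolation between two drawings that is a drawing at all times. A \emph{morph} is a sequence of consecutive steps.

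\paragraph{Faces.}
An angle of a face is a \emph{source-switch} if both its edges are outgoing, and a \emph{sink-switch} if both are incoming. A switch is \emph{small} or \emph{large} according as it is less or more than $\pi$. Large switches occur only at sources and sinks, at most one at each. Along each boundary walk of a face, the numbers of small and large switches differ by two~\cite{bert}. An \emph{$st$-face} is bounded by two directed paths. A \emph{plane $st$-graph} is an upward plane graph with one source and one sink. All its faces are $st$-faces, and the predecessors of each vertex are consecutive around it. An \emph{arc} is a directed path of two edges whose middle vertex has degree two when the arc is inserted. We add arcs rather than edges in order to keep graphs simple.

\paragraph{Triangulations.}
A \emph{triangulation} is a maximal plane $st$-graph. A placement of its vertices is a drawing if and only if all edges point upward and every inner face is a nondegenerate triangle with the prescribed orientation. A triangle has a \emph{bottom} $a$, a \emph{middle} $b$, and a \emph{top} $c$. It is a \emph{left} or a \emph{right} triangle according to the side of $ac$ on which $b$ lies. Its \emph{ratio} is $(y(b)-y(a))/(y(c)-y(a))$.

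\paragraph{Affine maps.}
A map $(x,y)\mapsto(\alpha x+\beta y+\gamma,\ \alpha' y+\gamma')$ with $\alpha,\alpha'>0$ is \emph{admissible}. It is a \emph{homothety} if $\alpha=\alpha'$ and $\beta=0$. Two left (or two right) triangles differ by an admissible map if and only if they have the same ratio. A drawing is joined by a step to each of its admissible images.

\begin{lemma}\label{le:easy}
(a) A step remains a step if one admissible map is applied to both its ends, or a homothety is applied to one end.
(b) Suppose that a triangle has the same orientation, and one of its edges has the same direction, at the two ends of a linear motion. Then the orientation never changes. In particular, two drawings of a triangulation that differ only on an independent set are joined by a step.
\end{lemma}
\begin{proof}
A homothety at one end only rescales, translates, and reparametrizes the intermediate drawings. In (b), the signed area is the product of the length of the edge and a linear function of time. \qed
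\end{proof}

\paragraph{Horizontal steps.}
We use two known results. The first is due to Hong and Nagamochi~\cite{hn}; for strict convexity see~\cite{convex,kleist}.

\begin{lemma}\label{le:hn}
Given a $3$-connected plane $st$-graph and heights that increase along its edges, there is a drawing with these heights in which all faces are strictly convex.
\end{lemma}

\begin{lemma}[\cite{alamdari,kleist,upm}]\label{le:hor}
Two curved drawings of a plane $st$-graph with the same heights meet each horizontal line in the same sequence of vertices and edges. Any two drawings of a graph that have the latter property are joined by a step, called \emph{horizontal}.
\end{lemma}

The next lemma collects standard augmentations~\cite{dt,upm}.

\begin{lemma}\label{le:aug}
\begin{enumerate}[(a)]
\item A curved drawing of an $n$-vertex graph $G$ extends to one of a plane $st$-graph, with nothing added in the inner $st$-faces, and then to one of a triangulation with $O(n)$ vertices. Every new edge has a new endpoint. An inner face bounded by a cycle of length $\ell$ receives $O(\ell)$ vertices. If $G$ is a plane $st$-graph, the triangulation does not depend on the drawing.
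\item If a drawing $\Gamma$ of $G$ extends to a curved drawing of $G^+$, then a horizontal step turns $\Gamma$ into the restriction of a drawing of $G^+$.
\item A plane $st$-graph has a drawing with any heights that increase along its edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Enclose the drawing in a triangle. From each inner sink, draw an arc that goes up until it almost meets an edge and then follows this edge to its head. Treat the sources symmetrically. The result is a plane $st$-graph. In each inner face, put a vertex just above the bottom of the face and join it to all vertices of the face. This proves (a). Parts (b) and (c) follow by applying Lemmas~\ref{le:hn} and~\ref{le:hor} to the triangulation. \qed
\end{proof}

\section{Slow Morphs}\label{se:slow}

In this section we prove the lower bound. The idea is that a step which changes the ratio of a triangle must rotate one of its edges, and that it then almost preserves the relative heights in some thin region along that edge.

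To add a vertex $p$ \emph{beside} an edge $uv$, on its left or right, is to add edges $up$ and $pv$ that bound an inner face together with $uv$ on that side. The \emph{ratio of $p$} is that of the triangle $upv$. A \emph{pattern} is a graph built from one \emph{base edge} by such additions, with a prescribed ratio in $(0,1)$ for each added vertex. A pattern is a series-parallel digraph, and every choice of ratios is realized by some drawing. A drawing is \emph{$\delta$-near} if every ratio is within $\delta$ of the prescribed one. To \emph{attach} a pattern to an edge is to carry out its construction with that edge as the base. If the edge runs through the interior of a triangle, then all the attached vertices lie inside that triangle.

An \emph{$\eps$-probe} on a side of an edge $ab$ consists of three vertices $w,m,m'$ with ratios $\eps,\frac12,\frac12$, added in this order beside $ab$ on that side. So $m$ is inside the triangle $awb$, and $m'$ is inside $amb$. For a pattern $X$, define the pattern $S(X)$ as follows. Add a vertex $b$ with ratio $\frac12$ beside the base edge $ac$. Put an $\eps$-probe on each of $ab$ and $ac$, inside the triangle $abc$. Attach $X$ to the edge $am'$ of each probe.

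\begin{lemma}\label{le:squeeze}
Consider a drawing of $S(X)$ with $a$ at the origin. Let $z$ and $h$ be linear functions on the plane that are positive at $b$ and $c$, with $h(w)\le\eta\, h(m)$ in both probes. Then there are $\sigma>0$ and a copy of $X$ such that $(1-\eta)\sigma\le z/h\le\sigma$ at all vertices of the copy other than $a$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the larger of the values of $z/h$ at $b$ and $c$, say the one at $b$. Then $0<z/h\le\sigma$ on the triangle $abc$ minus $a$. In the probe on $ab$ we have $m=\mu w+\nu b$ with $0<\mu,\nu<1$. So the value of $z/h$ at $m$ is an average of its values at $w$ and $b$, in which $w$ has weight $\mu h(w)/h(m)\le\eta$. It is therefore at least $(1-\eta)\sigma$. The same bound follows on the triangle $amb$, which contains a copy of $X$. \qed
\end{proof}

\begin{lemma}\label{le:freeze}
For every $N$-vertex pattern $H$ and every $\delta\in(0,1)$ there are a pattern $G$ with $O(N^2)$ vertices and a $\delta'>0$ with the following property. Every step that starts at a $\delta'$-near drawing of $G$ ends at a drawing in which some copy of $H$ is $\delta$-near.
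\end{lemma}
\begin{proof}
Let $Y=S(S(H))$. Define $\bar Y$ in the same way, but with both applications of $S$ turned upside down; its copies of $H$ stay upright. Start from a \emph{main copy} of $H$. On each side of each of its edges $uv$, add a vertex $g$ with ratio $\frac12$ and then an $\eps_1$-probe $w,m,m'$. Attach $Y$ to $um'$ and $\bar Y$ to $m'v$. This is $G$.

We first choose $\eps$, small in terms of $H$ and $\delta$. Then we choose $\eps_1$, and finally $\delta'$, which is at most $\delta/2$ and at most half of each prescribed ratio and of its complement. In a $\delta'$-near drawing, the other vertices of $Y$ are higher than $u$, and those of $\bar Y$ are lower than $v$, by at least $\kappa(y(v)-y(u))$. Here $\kappa\in(0,1)$ depends only on $H$ and $\eps$.

Consider a step from a $\delta'$-near drawing $\Gamma_0$ to a drawing $\Gamma_1$ in which the main copy is not $\delta$-near. Then the ratio $\lambda$ of some triangle $abc$ of the main copy changes by more than $\delta/2$. In terms of slopes,
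\[\lambda=(s_{ac}-s_{bc})/(s_{ab}-s_{bc}).\]
Let $I=|s_{ab}-s_{bc}|$ in $\Gamma_0$. If all three slopes changed by at most $\delta I/10$, then $\lambda$ would change by at most $0.4\delta/(1-0.2\delta)\le\delta/2$. So the slope of some edge $uv$ of the triangle changes by more than $\delta I/10$. In $\Gamma_0$ the horizontal width of the triangle is $\lambda(1-\lambda)(y(c)-y(a))I$, which is at most $(y(v)-y(u))I$.

Consider the vertices added beside $uv$ inside $abc$. By mirror symmetry, suppose that they are to the right of $uv$. By Lemma~\ref{le:easy}(a) we may assume that $u=(0,0)$ in both drawings, that $v=(0,1)$ in $\Gamma_0$, and that $v=(\pm1,1)$ in $\Gamma_1$. Then $I<10/\delta$. We may assume that the sign is $+$; otherwise, move the origin to $v$, reflect the $y$-axis, and use $\bar Y$ instead of $Y$.

In $\Gamma_0$ the vertex $g$ has abscissa at most $I$. Since $w$ is inside $ugv$, it has abscissa at most $8\eps_1I$. Write $(x_i,y_i)$ for the position in $\Gamma_i$ of a vertex of $Y$ other than $u$. This vertex is inside $uwv$, so
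\[0<x_0\le80\eps_1/\delta,\qquad \kappa\le y_0<1,\qquad 0<y_1<1,\qquad x_1>y_1 .\]
Let $t=\eps\kappa$. The placement $\Gamma_0+t\Gamma_1$ is a scaled intermediate drawing of the step. The vertex is to the right of $uv$ in it, so $x_0+tx_1>\frac t{1+t}y_0\ge t\kappa/2$. Choose $\eps_1$ with $80\eps_1/\delta\le\eps t\kappa/2$. Then, with absolute constants,
\[x_0+tx_1=(1+O(\eps))\,tx_1,\qquad y_0+ty_1=(1+O(\eps))\,y_0 .\]

Apply Lemma~\ref{le:squeeze} to $Y$ in $\Gamma_0+t\Gamma_1$, with $z=x$, $h=y$, and $\eta=O(\eps)$. We get a copy of $S(H)$ on which $x_1/y_0$ is constant up to a factor $1+O(\eps)$. In particular, $x_1(w)=O(\eps)\,x_1(m)$ in both probes of this copy. So we can apply Lemma~\ref{le:squeeze} to it in $\Gamma_1$, now with $z=y$ and $h=x$. We get a copy of $H$ on which $y_1/x_1$, and hence $y_1/y_0$, is constant up to a factor $1+O(\eps)$. Relative to the base edge of this copy, its heights change by $O(\eps)$ during the step. For small $\eps$ and $\delta'$, the copy is $\delta$-near in $\Gamma_1$. \qed
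\end{proof}

\begin{theorem}\label{th:lower}
There are $n$-vertex series-parallel digraphs, and $n$-vertex maximal plane $st$-graphs, with two equivalent drawings between which every morph has $\Omega(\log\log n)$ steps.
\end{theorem}
\begin{proof}
Let $H_0$ be a triangle with prescribed ratio $1/3$, and let $\delta_0=1/10$. Obtain $H_{i+1}$ and $\delta_{i+1}$ from $H_i$ and $\delta_i$ by Lemma~\ref{le:freeze}. We claim that a morph from a $\delta_i$-near drawing of $H_i$ to a drawing with all ratios equal to $2/3$ has more than $i$ steps. This is clear for $i=0$. For $H_{i+1}$, some copy of $H_i$ is $\delta_i$-near after the first step, and it needs more than $i$ further steps.

Since $|H_{i+1}|=O(|H_i|^2)$, we have $|H_i|\le2^{O(2^i)}$. By Lemma~\ref{le:aug}, two horizontal steps turn the two drawings into restrictions of drawings of one triangulation with $O(|H_i|)$ vertices. So the bound also holds for triangulations. Other values of $n$ are reached by adding vertices. \qed
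\end{proof}

\section{Plane $st$-Graphs}\label{se:st}

We show that $O(1)$ steps suffice to get rid of a constant fraction of the vertices of a triangulation. For use in Section~\ref{se:general}, we protect a set $Z$ of vertices, which marks faces that must be left alone. In the application to $st$-graphs, $Z$ is empty.

An \emph{instance} $(G,Z,\Gamma,\Gamma')$ consists of a triangulation $G$, a set $Z$ of inner vertices, and two drawings of $G$. A face of $G-Z$ is \emph{special} if it contains a vertex of $Z$. The instance \emph{reduces with delay $d$} to $(H,Z,\Lambda,\Lambda')$ if $H$ has the same faces at $Z$ as $G$ and the following holds. Every $m$-step morph of $H-Z$ from $\Lambda$ to some drawing $\Lambda^*$ yields a morph of $G-Z$ with at most $m+d$ steps from $\Gamma$ to a drawing $\Gamma^*$ such that:
\begin{itemize}
\item each special face in $\Gamma^*$ is an admissible image of the same face in $\Lambda^*$; and
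\item $\Gamma^*=\Gamma'$ if $Z=\emptyset$ and $\Lambda^*=\Lambda'$.
\end{itemize}
Reductions can be composed, and their delays add up.

\subsection{Contracting Simple Vertices}

We first show that a contraction can be undone along a morph.

\begin{lemma}\label{le:split}
Let $uv$ be an inner edge of a triangulation $G$. Suppose that contracting it to a vertex $o$ creates just two pairs of parallel edges, each equally directed, and that merging them gives a triangulation $H$. Let $U$ be a set of vertices with $v\in U$ and $u\notin U$. For every morph of $H$ there is a vector $d(t)$, linear on each step, such that for all small $\eps>0$, placing $u$ and $v$ at $o$ and then translating $U$ by $\eps d(t)$ gives a morph of $G$.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be the third vertices of the faces to the left and to the right of $uv$. It suffices that $d$ points upward, and that the line through $o$ with direction $d$ has $p$ strictly on its left and $q$ strictly on its right. Indeed, all other faces and edges are small perturbations of those of $H$, and time is compact.

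If $p$ and $q$ are both successors of $o$, take $d=(p-o)+(q-o)$. If both are predecessors, take the opposite vector. If only $p$ is a successor, take $d=(M,1)$, and if only $q$ is, take $d=(-M,1)$. Here $M$ exceeds the absolute values of all slopes in the morph. \qed
\end{proof}

The \emph{link} of an inner vertex $v$ is the cycle of its neighbors, and $v$ is \emph{simple} if its link has no chord. A successor of $v$ is \emph{private} if $v$ is its only predecessor; private predecessors are defined symmetrically. The leftmost and rightmost successors are not private, and neither are both of two consecutive ones. So two successors can be private only if $v$ has at least five successors.

A simple vertex \emph{can slide down} in a drawing if it has degree at most six, at most three predecessors, at least two successors, at most one private successor, and a unique highest predecessor. That predecessor is its \emph{target}. Sliding up is symmetric.

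\begin{lemma}\label{le:slide}
Let $V$ be a set of vertices that can slide in a drawing of a triangulation $G$. Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item The closed neighborhoods of the vertices of $V$ are pairwise disjoint.
\item $V$ is independent. Each $v\in V$ has degree at most five and at most two neighbors in the direction in which it slides. Contracting all vertices of $V$ onto their targets gives a simple graph, once the collapsed faces are removed.
\end{enumerate}
Then, after a horizontal step, moving the vertices of $V$ onto their targets gives a drawing of the contracted graph. Moving them any part of the way is a step.
\end{lemma}
\begin{proof}
We describe a vertex $v$ that slides down to $u$. Choose two consecutive successors $q,q'$ that include the private one, if there is one. In case (ii), let them include the at most two link vertices other than $u$ that are not adjacent to $u$. Delete all edges at $v$ except those to $u$, $q$, and $q'$. Let $G'$ be the result of doing so for all $v\in V$.

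A successor that loses its edge from $v$ is not private, so it has a predecessor in the link of $v$. A private predecessor of $v$ must be the middle one of three, hence the highest. So a predecessor that loses its edge to $v$ has a successor in the link. Edges of links are not deleted, and therefore $G'$ is a plane $st$-graph.

The faces of $G'$ are bounded by simple cycles. If $G'$ had a $2$-cut, it would be a diagonal of one face and an edge or a diagonal of another. In case (i) this is excluded because links are chordless and disjoint. In case (ii) the new faces are quadrilaterals, each having as diagonals one deleted edge and one new edge of the contracted graph. All these pairs are distinct, and none is an edge of $G'$. So $G'$ is $3$-connected.

Draw $G'$ by Lemma~\ref{le:hn} with the given heights, and put back the deleted edges. By Lemma~\ref{le:hor} this drawing is reached by a horizontal step. The vertex $v$ has degree three in $G'$, so it lies inside the triangle $uqq'$. Its two faces that contain $u$ are strictly convex. Hence the diagonals from $u$ triangulate the link of $v$. Thus every face of $G$ that contains $v$ but not $u$ keeps its orientation while $v$ moves to $u$. The faces that contain both collapse only at the end. The other edges stay upward because $u$ is the highest predecessor. \qed
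\end{proof}

\begin{lemma}\label{le:contract}
Suppose that $V$ satisfies Lemma~\ref{le:slide} in both $\Gamma$ and $\Gamma'$, with the same targets, and avoids $Z$ and its neighbors. Then contracting $V$ is a reduction with constant delay, in which the remaining vertices keep their heights.
\end{lemma}
\begin{proof}
Lemma~\ref{le:slide} provides $\Lambda$ and $\Lambda'$. Given a morph that starts at $\Lambda$, reinsert the vertices of $V$ one at a time by Lemma~\ref{le:split}, leaving all other vertices in place. Only the faces at these vertices are involved, so the absence of $Z$ does not matter. The first drawing of the resulting morph differs only on $V$ from the drawing obtained by the horizontal step. By Lemma~\ref{le:easy}(b), one step joins the two. The same holds at the other end. \qed
\end{proof}

\subsection{Shortening Nested Triangles}

A \emph{ring} is a triangulation with a distinguished inner face, its \emph{hole}. The part of a triangulation on and between two nested $3$-cycles is a ring. The \emph{ratios} of a drawing of a ring are those of its outer triangle and of its hole. A step of a ring is \emph{tame} if it is horizontal, or if it maps each of these two triangles by a homothety. Two drawings are \emph{akin} if $O(1)$ tame steps turn one into an admissible image of the other.

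Let $R$ and $R'$ be rings whose outer triangles are both left or both right, and likewise for their holes. A \emph{lift} of a morph of $R'$ is a morph of $R$ with the same number of steps and the following properties. The outer triangle moves as in $R'$. At time $t$, the hole is the image of the hole of $R'$ under $p\mapsto Lp+\tau(t)$, where $L$ is a fixed admissible linear map and $\tau$ is linear on each step.

We call $R$ \emph{reducible} if there is such a ring $R'$, with fewer vertices, for which:
\begin{itemize}
\item each drawing $\Gamma$ of $R$ is assigned a drawing $\hat\Gamma$ of $R'$ with the same ratios; and
\item each morph of $R'$ has a lift that starts (ends) at a drawing akin to $\Gamma$ whenever the morph starts (ends) at an admissible image of $\hat\Gamma$.
\end{itemize}
We call $R$ \emph{flexible} if any two of its drawings with the same ratios are akin. A flexible ring is reducible as soon as a smaller ring $R'$ can be drawn with all ratios and all morphs of $R'$ lift.

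\begin{lemma}\label{le:parallel}
Suppose that $G$ contains reducible rings that avoid $Z$, no two of which cover a common face of $G$. Then replacing each such ring $R$ by $R'$ is a reduction with constant delay. Each part of $G$ outside the rings changes only by an admissible map.
\end{lemma}
\begin{proof}
Cut $G$ along the outer triangles and holes of the rings. The parts form a rooted tree, in which the outer triangle of a part is a face of its parent. Drawings of the parts whose ratios match on the shared triangles can be \emph{glued}: going down the tree, fit each part into its parent by the unique admissible map. Obtain $\Lambda$ by gluing the drawings assigned to the rings and the restrictions of $\Gamma$ to the other parts. Obtain $\Lambda'$ likewise.

Given a morph that starts at $\Lambda$, restore the rings from the outermost inward. For each ring, lift the current morph of $R'$ and apply $p\mapsto Lp+\tau(t)$ to everything in its hole. This gives a morph of $G-Z$ with the same number of steps. Each special face lies in one part, so it changes by an admissible map. In the first drawing $\Gamma^0$, every ring is akin to its drawing in $\Gamma$, and every other part is an admissible image of its drawing in $\Gamma$.

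It remains to go from $\Gamma$ to $\Gamma^0$; the other end is symmetric. Pad the tame morphs of the rings with trivial steps, so that all odd steps are horizontal and all even steps are of the second kind. Let the other parts stand still. Tame steps preserve ratios, so we can glue the parts after each step.

In an odd step the glued heights do not change, and Lemma~\ref{le:hor} applies. For an even step, induction down the tree shows that the outer triangle of each part moves by a homothety. So the maps that fit the part before and after the step differ by a homothety, and Lemma~\ref{le:easy}(a) applies. In the end we reach a drawing that differs from $\Gamma^0$ by an admissible map on each part. Adjacent parts share a triangle, so all these maps coincide, and one more step suffices. \qed
\end{proof}

Call a ring \emph{bare} if it has six vertices and its hole is disjoint from its outer triangle. Every face of a bare ring has an edge on one of these two triangles. This has two consequences.
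\begin{enumerate}[(B1)]
\item By Lemma~\ref{le:easy}(b), two drawings with the same outer triangle and homothetic holes are joined by a tame step.
\item Shrinking the hole toward one of its points preserves the orientations of all faces. Indeed, the hole stays inside the outer triangle, and no line through an edge of the hole moves toward the opposite vertex of the adjacent face.
\end{enumerate}

\begin{lemma}\label{le:octa}
A bare ring whose underlying graph is the octahedron is reducible.
\end{lemma}
\begin{proof}
Let the outer triangle have bottom $a$, middle $b$, and top $c$. Let $\bar a,\bar b,\bar c$ be the vertices not adjacent to $a,b,c$, respectively. The order around $b$ is $a,\bar c,\bar a,c$, so $\bar c\to b$ or $b\to\bar a$. By reflections, assume that $\bar c\to b$ and that $abc$ is a right triangle. As $\bar a$ has a predecessor, it is higher than $\bar b$ or $\bar c$.

We show that the ring is flexible. Take two drawings with the same ratios, normalized so that $a=(0,0)$, $b=(0,\beta)$, and $c=(-1,1)$. In each, shrink the hole toward one of its points, chosen at height $\beta$ if there is such a point. The edges stay upward, so this is a tame step. Shrink both holes to the same vertical extent $h$. The heights of each hole are then within $h$ of a number in $(0,\beta]$ that does not depend on $h$.

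Choose abscissas $\xi(\bar b)<\xi(\bar a)<\xi(\bar c)=0$ that put $\bar a$ above the segment $\bar b\bar c$. This is possible because $\bar a$ is not the lowest vertex of the hole. Give the hole the abscissas $\eta\xi-\kappa$, where first $\eta>0$, then $h$, and then $\kappa>0$ are chosen small. We check that the result is a drawing.
\begin{itemize}
\item The hole is correctly oriented and lies inside $abc$. So the faces with an outer edge are correctly oriented too.
\item So are $a\bar c\bar b$ and $\bar cb\bar a$, because $\bar c$ is arbitrarily close to an interior point of $ab$, while $\bar a$ and $\bar b$ are to the left of the line through $ab$.
\item So is $\bar b\bar ac$, because $\bar b\bar a$ is almost horizontal and $c$ is well above it.
\end{itemize}
A horizontal step reaches this drawing. The two holes are now translates of each other, and (B1) applies.

Let $z$ be the highest predecessor of $b$ in the hole; it does not depend on the drawing. Let $R'$ arise by contracting $zb$. Give the hole a tiny vertical extent, with $z$ at the height of $b$. Then all edges of $R'$ point upward, whatever the ratios are. So $R'$ is a triangulation and can be drawn with all ratios. Its morphs lift by Lemma~\ref{le:split}, with the whole hole translated. \qed
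\end{proof}

A \emph{chain} of length $\ell$ is a ring made of nested triangles $C_0,\dots,C_\ell$, where $C_0$ is the hole and $C_\ell$ is outermost. The triangle $C_i$ arises from $C_{i-1}$ by \emph{move $i$}, which replaces one corner $r_i$ by a new vertex $v_i$. The vertex $r_i$ lies inside $C_i$ and is adjacent to its three corners. The \emph{type} of the move records whether $r_i$ is the top, middle, or bottom of $C_{i-1}$, and then the same for $v_i$ in $C_i$. Since $r_i$ is inside $C_i$, the possible types are \ty{tt}, \ty{bb}, \ty{mm}, \ty{mt}, and \ty{mb}.

A chain can be drawn with prescribed heights from the hole outward. The valid positions of $v_i$ are the points at its height in the open cone at $r_i$ opposite to $C_{i-1}$, and there always are such points.

\begin{lemma}\label{le:chainslide}
Let $v=v_i$ and $u=r_i$ in a chain, and suppose that a later move $j$ replaces $v$. Consider a drawing in which
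\begin{quote}
$(*)$ no neighbor of $v$ other than $u$ has its height in the closed interval between $y(u)$ and $y(v)$.
\end{quote}
Then, after a horizontal step, moving $v$ onto $u$ gives a drawing of the chain with move $i$ omitted. If $(*)$ can be achieved from every drawing by $O(1)$ tame steps, then the chain is reducible.
\end{lemma}
\begin{proof}
Redraw the chain outward from $C_i$ with the same heights. The vertex $u$ is inside $C_k$ for all $k\ge i$. For $i<k<j$, let $C_{k-1}$ have corners $r_k,q,v$. Move $k$ creates one face at $v$, namely $v_kr_kv$, so we need $u$ and $v$ on the same side of the line $r_kv_k$.

If the ray from $r_k$ with direction $r_k-q$ reaches the height of $v_k$, put $v_k$ close to that ray. This works because $u$ and $v$ are strictly on the same side of the line $r_kq$. Otherwise the valid positions of $v_k$ form an unbounded interval, and we put $v_k$ far away. The line $r_kv_k$ is then almost horizontal, and this works by $(*)$.

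The two faces created by move $j$ need no care, since both $u$ and $v$ are inside $C_j$. The edges stay upward by $(*)$. This proves the first claim and provides $\hat\Gamma$.

Morphs of the shorter chain lift by Lemma~\ref{le:split}, with only $v$ displaced. Up to an admissible map, the lift starts at a drawing that differs only in $v$ from the one just constructed. As $v$ is neither on the hole nor on the outer triangle, a tame step joins the two. The end of the lift is symmetric. \qed
\end{proof}

\begin{lemma}\label{le:chain}
Every chain of length $24$ contains a reducible chain formed by consecutive moves.
\end{lemma}
\begin{proof}
We exhibit four reducible configurations and then show that one of them occurs.

\smallskip\noindent\emph{(1) Move $i$ has type \ty{tt} or \ty{bb}, move $j$ replaces $v_i$, and none of the moves $i+1,\dots,j$ has type \ty{mm}.}
Say that the type is \ty{tt}. The other two corners of $C_i$ are below $r_i$. Every later neighbor of $v_i$ is a new top, above $v_i$, or a new bottom, below $r_i$. So $(*)$ always holds.

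\smallskip\noindent\emph{(2) Move $i$ has type \ty{mm}, and the next two moves $j<j'$ that replace the middle exist.}
Let $u=r_i$, $v=v_i$, $w=v_j$, and $w'=v_{j'}$. Only $w$ can violate $(*)$ for $v$. It can do so only if move $j$ has type \ty{mm} and $u,w$ are both predecessors or both successors of $v$. By symmetry, assume that $u\to v\leftarrow w$. The same argument shows that $(*)$ always holds for $w$, unless move $j'$ has type \ty{mm} and $w\to w'$. So assume this too.

All predecessors of $w$ are now bottoms, none higher than the bottom of $C_i$. Suppose that $y(w)\ge y(u)$. Choose a height between that of the bottom of $C_i$ and $y(u)$. Just before move $j$, insert an auxiliary \ty{mm} move whose new vertex $w^-$ has this height. Then $(*)$ holds for $w$ and $w^-$. By Lemma~\ref{le:chainslide}, we get two drawings of the original chain that differ only in $w$: one has the given heights, and the other has $w$ at the position of $w^-$. So two tame steps make $w$ lower than $u$, and then $(*)$ holds for $v$.

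\smallskip\noindent\emph{(3) Three consecutive moves of types \ty{mt}, \ty{mb}, and then \ty{mt} or \ty{mb}; or the upside-down version.}
Listing corners from bottom to top, let
\[C_0=(a_0,m_0,c_0),\qquad C_1=(a_0,c_0,c_1),\qquad C_2=(a_1,a_0,c_1).\]
The third move replaces $a_0$, so the ring is bare. By mirror symmetry let $C_0$ be a left triangle. Then $C_1$ is a right triangle and $C_2$ is a left one.

Fix drawings of $C_2$ and $C_3$, and take as $C_0$ any left triangle with bottom $a_0$. If its three slopes are large enough, and it is then made small enough, we have a drawing of the ring. Indeed, $c_0$ is inside $C_2$, and $m_0$ is to the right of $a_0c_1$ and to the left of the lines $a_0c_0$ and $c_0c_1$.

This shows that the ring is flexible. Given two drawings with the same outer triangle and the same ratios, shrink both holes toward $a_0$ by (B2). Make them translates of one such triangle by horizontal steps, and apply (B1).

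Let $R'$ consist of the third move alone, with hole $C_2$. It can be drawn with all ratios. A morph of $R'$ lifts by setting
\[C_0(t)=a_0(t)+\eps L\bigl(C_2(t)-a_1(t)\bigr),\qquad L(x,y)=(x+My,\,y),\]
with $M$ large and then $\eps$ small.

\smallskip\noindent\emph{(4) Four consecutive moves of type \ty{mt}, or of type \ty{mb}.}
Consider \ty{mt}. All five triangles have the same bottom $q$, which we take as the origin, and $C_i=(q,p_{i+1},p_{i+2})$. Let $\sigma_i$ be the slope of $qp_i$. Up to mirror symmetry, a placement is a drawing if and only if
\[0<y(p_1)<\dots<y(p_6)\qquad\text{and}\qquad\sigma_6<\sigma_4<\sigma_2<\sigma_1<\sigma_3<\sigma_5 .\]
Take two drawings with the same outer triangle and the same ratios. Moving each $p_i$ along its ray from $q$ to its height in the second drawing is a tame step. A horizontal step completes the morph. So the ring is flexible.

Let $R'$ be the chain on $q,p_1,p_2,p_5,p_6$ with two moves of type \ty{mt}. It can be drawn with all ratios. To lift a morph of $R'$, put $p_4$ at $\eps_4(p_2+p_6)$ and $p_3$ at $\eps_3(p_1+p_5)$, and then scale the hole about $q$ by $\eps_2$. The displayed conditions hold if $0<\eps_2\ll\eps_3\ll\eps_4\ll1$.

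\smallskip
Now consider a chain of length $24$. If three consecutive moves all have type \ty{tt} or \ty{bb}, then (1) occurs. So assume that among any three consecutive moves, one replaces the middle. If one of the first $18$ moves has type \ty{mm}, then (2) occurs, so assume that none does. If five consecutive moves all have type \ty{mt} or \ty{mb}, then (3) or (4) occurs.

Otherwise, three of the first $15$ moves have type \ty{tt} or \ty{bb}. Two of them have the same type, say \ty{tt}. By the time of the second one, the vertex created by the first has been replaced or has become the middle. In the latter case it is replaced within three more moves. So (1) occurs. \qed
\end{proof}

\subsection{Shrinking a Triangulation}

A vertex of degree six may have different targets in the two drawings. We control this by working with drawings whose vertical orders are similar.

Two injective height functions $y,y'$ on a set are \emph{close} if the set can be partitioned into a sequence of \emph{slabs}, each split into a \emph{low} and a \emph{high} part, such that:
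\begin{itemize}
\item in both $y$ and $y'$, each slab is below the next;
\item in $y'$, the low part of each slab is below its high part; and
\item $y$ and $y'$ order each part in the same way.
\end{itemize}
So if $p$ is above $\bar p$ in $y$ and below it in $y'$, then the two lie in one slab, $p$ is low, and $\bar p$ is high. Closeness is inherited by subsets.

Cutting a triangulation along all its separating triangles gives a rooted tree of \emph{pieces}. A piece is $K_4$ or has minimum degree at least four. The faces of a piece that are outer triangles of its children are its \emph{holes}. An inner vertex of a piece that lies on no hole is simple and has all its neighbors in the piece. Two drawings are \emph{close} if their heights are close on every piece other than $K_4$.

\begin{lemma}\label{le:shrink}
Let $(G,Z,\Gamma,\Gamma')$ be an $n$-vertex instance in which $\Gamma$ and $\Gamma'$ are close, and let fewer than $s$ faces be incident to $Z$. The instance reduces with delay $O(\log n)$ to one with $O(s)$ vertices. If $Z=\emptyset$, it reduces with delay $O(\log n)$ to a triangle.
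\end{lemma}
\begin{proof}
Let $\gamma>0$ be a small constant. We show that, if $n\ge s/\gamma$, then a reduction with constant delay removes $\Omega(n)$ vertices and keeps the drawings close. Repeating it proves the first claim.

The contractions of Lemma~\ref{le:contract} preserve closeness, since every new piece is contained in an old one. So do the replacements of rings from the previous subsection, since their new pieces are copies of $K_4$.

\paragraph{Vertices of degree at most five.}
\emph{Mark} the outer vertices, $Z$, and the neighbors of $Z$. While the current graph has an unmarked simple vertex of degree at most five, contract it onto its target and mark its neighbors. Here we let it slide in a direction in which it has at most two neighbors, with at least two in the other direction. Its target then does not depend on the drawing. The contracted vertices satisfy condition (ii) of Lemma~\ref{le:slide} in $G$, so Lemma~\ref{le:contract} performs all these contractions at once.

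If there are at least $\gamma n$ of them, we are done. Otherwise the resulting graph has $x\le3s+5\gamma n\le8\gamma n$ marked vertices, and its unmarked simple vertices have degree at least six. From now on we work in this graph.

\paragraph{Counting.}
A vertex is \emph{regular} if it is unmarked, simple, and of degree six. It is \emph{deep} if all vertices within distance three of it are regular. Let there be $D$ deep vertices and $\pi$ pieces.

Consider a piece $P$ with $h_P$ holes and $x_P$ marked inner vertices. Apart from at most $t_P=3+3h_P+x_P$ vertices, which are outer, on holes, or marked, its vertices are simple, unmarked, and of degree at least six. Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_{v\in P}(6-\deg_Pv)=12 .
\end{equation}
Hence at most $4t_P$ vertices of $P$ are not regular inner vertices, and their degrees in $P$ sum to at most $24t_P$. So all but $O(t_P)$ inner vertices of $P$ are deep. Summing over the pieces gives
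\begin{equation}\label{eq:count}
(1-\gamma)n\le D+O(\pi+x).
\end{equation}

By (\ref{eq:euler}), a piece without holes has an inner vertex of degree at most five, which must be marked. So the tree has at most $x$ leaves. Therefore all but $2x$ pieces are \emph{plain}, meaning that $h_P=1$ and $x_P=0$. A plain piece avoids $Z$, because each of its outer vertices has an inner neighbor.

Consider a plain piece other than $K_4$. By (\ref{eq:euler}), its outer triangle and its hole have six distinct vertices, all of degree four. The inner neighbors of the outer vertices then form a $3$-cycle, which must bound a face. So the piece is a bare octahedron.

The plain pieces form at most $2x$ paths in the tree. Cut these paths into groups of $24$. By Lemmas~\ref{le:octa} and~\ref{le:chain}, each full group contains a reducible ring. So there are $\pi/24-O(x)$ rings to which Lemma~\ref{le:parallel} applies. For small $\gamma$, inequality (\ref{eq:count}) shows that this number is $\Omega(n)$, in which case we are done, or that $D=\Omega(n)$.

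\paragraph{Vertices of degree six.}
Suppose that $D=\Omega(n)$. A regular vertex is \emph{bad} if it has five successors of which the second and fourth are private, or symmetrically for predecessors. It is \emph{torn} if it has three predecessors and its highest predecessor is not the same in the two drawings. Every other regular vertex is \emph{ready}: it can slide to the same target in both drawings.

Let $z$ be deep. Suppose that $z$ is bad, say with successors $q_1,\dots,q_5$. Then $q_3$ has three consecutive predecessors $q_2,z,q_4$, none of them private, so $q_3$ is not bad. Hence some vertex $v$ within distance one of $z$ is ready or torn.

Suppose that $v$ is torn, and let $p$ and $\bar p$ be its highest predecessors in the first and in the second drawing. They are not adjacent, so the third predecessor lies between them in the link and has edges to both. Consequently $v$ is an extreme successor of $p$. The next successor of $p$ is a successor of $v$, so it is not private. Thus $p$ is not bad.

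Suppose that $p$ is torn as well. Then $p$ is low in its slab. The highest predecessors of $p$ in the two drawings share a slab, and one of them is high in it. That one is below $p$ in the second drawing, so this slab comes before the slab of $p$. Hence all predecessors of $p$ lie in earlier slabs. By Lemma~\ref{le:slide} we can slide $p$ part of the way down in each drawing, to a height just above the earlier slabs. We then make $p$ a slab of its own. The drawings stay close, and $\bar p$ is now the highest predecessor of $v$ in both, so $v$ is ready.

Thus there is a ready vertex within distance two of $z$, possibly after lowering one vertex within distance two of $z$. A path of length at most six between deep vertices has only regular vertices. So we can choose $\Omega(n)$ deep vertices at pairwise distance at least seven. Perform all their lowerings at once, using condition (i) of Lemma~\ref{le:slide}. Vertices lowered out of the same slab are given the same order in both drawings. Then contract the ready vertices by Lemma~\ref{le:contract}. This proves the first claim.

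If $Z=\emptyset$, then $O(1)$ vertices remain. As long as there are more than three, a piece without holes contains a simple inner vertex of degree at most five, and we contract it by Lemma~\ref{le:contract}. \qed
\end{proof}

\begin{theorem}\label{th:st}
Any two drawings of an $n$-vertex plane $st$-graph are joined by a morph with $O(\log^2n)$ steps.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:aug} we may assume that the graph is a triangulation. After a small perturbation, which costs one step, the heights in each of the two drawings $\Gamma_0,\Gamma_1$ are distinct.

Number the vertices from bottom to top in $\Gamma_1$, using $\ell=\lceil\log_2n\rceil$ bits. For $i=0,\dots,\ell$, order the vertices by their $i$ leading bits, breaking ties by their height in $\Gamma_0$. This is a topological order, so some drawing $\Delta_i$ realizes it as its vertical order. We take $\Delta_0=\Gamma_0$ and $\Delta_\ell=\Gamma_1$.

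The drawings $\Delta_i$ and $\Delta_{i+1}$ are close: the first $i$ bits define the slabs, and the next bit splits them. By Lemma~\ref{le:shrink}, this pair reduces with delay $O(\log n)$ to two drawings of a triangle. These are joined by three steps: make the edge from the bottom to the top vertical in both, and use Lemma~\ref{le:easy}(b). Summing over $i$ gives the bound. \qed
\end{proof}

\section{Upward Plane Graphs}\label{se:general}

We now morph two drawings of a general graph until they extend to a common supergraph whose components are $st$-graphs. This takes $O(k)$ local changes to the faces, and we show that each has constant amortized cost.

An \emph{alternating cycle} of a face is a component of its boundary that is a simple cycle made of arcs with alternating directions. The endpoints of the arcs are its \emph{corners}. Each corner is a switch of the face.

Let $u^-,u,v,w$ be consecutive corners, in either direction, with $u$ large and $v$ small. Suppose that $u$ is a sink-switch, so that the arcs are $u^-\to u\leftarrow v\to w$. The \emph{cancellation} of $u$ and $v$ inserts arcs $u\to w$ and $u^-\to w$ in the face. They cut off two empty $st$-faces, one on $u,v,w$ and one on $u^-,u,w$. What remains is an alternating cycle without $u$ and $v$, in which every other corner is small or large as before. If $u$ is a source-switch, all directions are reversed. A drawing \emph{admits} a sequence of cancellations if it extends to a curved drawing of the resulting graph.

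We will draw curves \emph{alongside} a part of a face boundary. For each switch $v$ on it, put a copy $v'$ in its angle, close to $v$. The copy is above $v$ if $v$ is a small source-switch or a large sink-switch, and below $v$ otherwise. Join consecutive copies by arcs that stay close to the boundary.

The case $j=1$ of the next lemma is a variant of the pocket removal in~\cite{upm}.

\begin{lemma}\label{le:batch}
Let $G$ be an $n$-vertex upward plane graph with a sequence of $j$ cancellations on alternating cycles. Every drawing of $G$ can be morphed with $O(j+\log^2n)$ steps to a drawing that admits the sequence.
\end{lemma}
\begin{proof}
Let $g(j,n)$ be the number of steps needed in the worst case for graphs with at most $n$ vertices.

Suppose that $j=1$, with arcs $u^-\to u\leftarrow v\to w$. Put copies $u'$ and $v'$ just above $u$ and $v$. Draw arcs $u\to u'$ and $v\to v'$, and draw arcs $v'\to u'$ and $v'\to w$ alongside the boundary. This creates two $st$-faces. By Lemma~\ref{le:aug}, one step gives a drawing of a plane $st$-graph $G^+$ that contains both faces.

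The vertices $u$ and $v'$ lie on opposite sides of the face on $v,u,u',v'$. So adding an arc $u\to v'$ in this face gives another plane $st$-graph. Take any drawing of it, and morph to its restriction to $G^+$ by Theorem~\ref{th:st}. Now $u\to v'\to w$ is a monotone curve that cuts off a region with no vertex of $G$ inside. Discard everything else outside $G$. We can use this curve as the arc $u\to w$, and draw the arc $u^-\to w$ next to $u^-\to u\to w$. Hence $g(1,n)=O(\log^2n)$.

Suppose that $j\ge2$. The corners to be cancelled form maximal runs along the cycles. Extend each run to a path $Q$ that ends at the two neighboring corners. These are distinct, because every cycle keeps at least two corners. Draw a path alongside $Q$ with the same two ends. Together with $Q$ it bounds a new face, which we call a \emph{corridor}. The corridors are bounded by alternating cycles of total length $O(j)$, and the given sequence is a sequence of cancellations in the corridors.

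By Lemma~\ref{le:aug} and a perturbation, two steps give a drawing $\Gamma$, with distinct heights, of a triangulation with $O(n)$ vertices that contains $G$ and the boundaries of the corridors. Let $Z$ be the set of vertices inside the corridors. Then $O(j)$ faces are incident to $Z$, and the special faces are the corridors. The drawing $\Gamma$ is close to itself. So Lemma~\ref{le:shrink} reduces the instance, with delay $O(\log n)$, to a triangulation $H$ with $O(j)$ vertices.

The corridors are faces of $H-Z$. Recursively morph $H-Z$ until it admits the first $\lceil j/2\rceil$ cancellations. Insert their arcs, at the cost of one horizontal step. Then recursively handle the remaining cancellations. The reduction turns this morph of $H-Z$ into a morph of $G$. At its end each corridor is an admissible image of a corridor that admits its cancellations, so the drawing of $G$ admits the whole sequence.

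Thus, for some constant $c$,
\[g(j,n)\le c\log n+g(\lceil j/2\rceil,cj)+g(\lfloor j/2\rfloor,cj).\]
The function $f(j)=g(j,3cj)$ satisfies $f(1)=O(1)$ and
\[f(j)\le f(\lceil j/2\rceil)+f(\lfloor j/2\rfloor)+O(\log j).\]
So $f(j)=O(j)$, and $g(j,n)=O(j+\log n)$ for $j\ge2$. \qed
\end{proof}

\begin{theorem}\label{th:main}
Any two drawings of an $n$-vertex upward plane graph with $k$ sources and sinks are joined by a morph with $O(k+\log^2n)$ steps.
\end{theorem}
\begin{proof}
Enclose both drawings in a triangle, which becomes a new component. For each boundary walk with more than two switches, draw a cycle alongside it and join each switch to its copy by an arc. The faces between the walk and the cycle are $st$-faces. The cycle is an alternating cycle of what remains of the face, with the same sequence of small and large switches as the walk. The new graph has $O(n)$ vertices and is the same for both drawings. By Lemma~\ref{le:aug}(b), we may assume that we have two drawings of it.

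An alternating cycle with more than two corners has both small and large ones, so it allows a cancellation. Each cancellation removes a large switch. Hence some sequence of at most $k$ cancellations leaves two switches on every boundary walk. Apply Lemma~\ref{le:batch} with this sequence to both drawings, and insert the arcs. After $O(k+\log^2n)$ steps we have two drawings $\Gamma_0,\Gamma_1$ of one upward plane graph $G'$ with $O(n)$ vertices. Every component of $G'$ is a plane $st$-graph or a single vertex.

It remains to connect the components. Let $f$ be an inner face of $G'$, with bottom $s_f$ and top $t_f$. Let $K_1,\dots,K_r$ be the components whose outer boundaries lie on $f$. In any drawing we can insert arcs from $s_f$ to the source of each $K_i$, and from its sink to $t_f$. To do so, treat the components one at a time, and let each curve follow the boundary of any obstacle that it meets. In this way $\Gamma_0$ and $\Gamma_1$ extend to curved drawings of plane $st$-graphs $G^0$ and $G^1$. These differ only in the left-to-right order of the components in each face.

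Choose heights, from the outermost component inward, such that in each face $f$ the $K_i$ occupy disjoint intervals strictly between $s_f$ and $t_f$. By Lemma~\ref{le:aug}(c), some drawing of $G^0$ has these heights. Let $\Delta$ be its restriction to $G'$. No horizontal line meets two of the $K_i$ in the same face. So the curve from $s_f$ to $t_f$ through $K_i$ can pass each other $K_{i'}$ on whichever side $G^1$ prescribes. Hence $\Delta$ also extends to a curved drawing of $G^1$. By Lemma~\ref{le:aug}(b) and Theorem~\ref{th:st}, we can morph from $\Gamma_0$ to $\Delta$ using $G^0$, and from $\Delta$ to $\Gamma_1$ using $G^1$, with $O(\log^2n)$ steps. \qed
\end{proof}

There is an $n$-vertex path with two drawings between which every morph has $\Omega(n)$ steps~\cite{upm}. Together with Theorem~\ref{th:main}, this gives our main result.

\begin{corollary}
Any two equivalent upward planar straight-line drawings of an $n$-vertex directed graph are joined by an upward planar morph with $O(n)$ steps, and this bound is optimal.
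\end{corollary}

\section{Conclusions and Open Problems}\label{se:concl}

In the worst case, upward planar morphs need $\Theta(n)$ steps, just like planar morphs. The linear cost comes from the sources and sinks. For graphs with at most $n$ vertices and at most $k\le n$ sources and sinks, the worst case lies between $\Omega(k+\log\log n)$ and $O(k+\log^2n)$. It is therefore $\Theta(k)$ whenever $k\ge\log^2n$.

We have not determined the exact order for plane $st$-graphs, which lies between $\log\log n$ and $\log^2n$. One logarithmic factor in the upper bound is due solely to the torn vertices in Lemma~\ref{le:shrink}. It also remains open whether $O(n)$ steps suffice for all upward plane graphs if, as in~\cite{upm}, each step must move all vertices along parallel lines. Finally, our morphs bring vertices extremely close together, and we give no bound on the precision of their coordinates.

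\begin{thebibliography}{15}
\bibitem{alamdari} S.~Alamdari, P.~Angelini, F.~Barrera-Cruz, T.~M. Chan, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, P.~Haxell, A.~Lubiw, M.~Patrignani, V.~Roselli, S.~Singla, and B.~T. Wilkinson. How to morph planar graph drawings. \emph{SIAM J. Comput.}, 46(2):824--852, 2017.
\bibitem{convex} P.~Angelini, G.~Da~Lozzo, F.~Frati, A.~Lubiw, M.~Patrignani, and V.~Roselli. Optimal morphs of convex drawings. In \emph{SoCG 2015}, volume 34 of \emph{LIPIcs}, pages 126--140, 2015.
\bibitem{trees} F.~Barrera-Cruz, M.~Borrazzo, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, M.~Patrignani, and V.~Roselli. How to morph a tree on a small grid. arXiv:1909.07093, 2019.
\bibitem{bert} P.~Bertolazzi, G.~Di~Battista, G.~Liotta, and C.~Mannino. Upward drawings of triconnected digraphs. \emph{Algorithmica}, 12(6):476--497, 1994.
\bibitem{cairns} S.~S. Cairns. Deformations of plane rectilinear complexes. \emph{Amer. Math. Monthly}, 51(5):247--252, 1944.
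\bibitem{upm} G.~Da~Lozzo, G.~Di~Battista, F.~Frati, M.~Patrignani, and V.~Roselli. Upward planar morphs. \emph{Algorithmica}, 82(10):2985--3017, 2020. Also arXiv:1808.10826.
\bibitem{dett} G.~Di~Battista, P.~Eades, R.~Tamassia, and I.~G. Tollis. \emph{Graph Drawing: Algorithms for the Visualization of Graphs}. Prentice-Hall, 1999.
\bibitem{dt} G.~Di~Battista and R.~Tamassia. Algorithms for plane representations of acyclic digraphs. \emph{Theor. Comput. Sci.}, 61:175--198, 1988.
\bibitem{epp} D.~Eppstein. Offline algorithms for dynamic minimum spanning tree problems. \emph{J. Algorithms}, 17(2):237--250, 1994.
\bibitem{el} J.~Erickson and P.~Lin. Planar and toroidal morphs made easier. \emph{J. Graph Algorithms Appl.}, 27(2):95--118, 2023.
\bibitem{hn} S.~Hong and H.~Nagamochi. Convex drawings of hierarchical planar graphs and clustered planar graphs. \emph{J. Discrete Algorithms}, 8(3):282--295, 2010.
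\bibitem{kirk} D.~Kirkpatrick. Optimal search in planar subdivisions. \emph{SIAM J. Comput.}, 12(1):28--35, 1983.
\bibitem{kleist} L.~Kleist, B.~Klemz, A.~Lubiw, L.~Schlipf, F.~Staals, and D.~Strash. Convexity-increasing morphs of planar graphs. \emph{Comput. Geom.}, 84:69--88, 2019.
\bibitem{mr} G.~L. Miller and J.~H. Reif. Parallel tree contraction and its application. In \emph{FOCS 1985}, pages 478--489, 1985.
\bibitem{thomassen} C.~Thomassen. Deformations of plane graphs. \emph{J. Combin. Theory Ser. B}, 34(3):244--257, 1983.
\end{thebibliography}

\end{document}
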